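\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{remark}{\textbf{Remark}}

\def\Q{\mathbb{Q}}
\def\QQ{\overline{\Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\ba{\mathbf{a}}
\def\p{\partial}
\def\e{\epsilon}
\DeclareMathOperator{\td}{trdeg}

\numberwithin{equation}{section}

\begin{document}

\title[ON MAHLER'S QUESTION AND FIELD ISOMORPHISMS]{ON MAHLER'S QUESTION AND ENTIRE FUNCTIONS WHICH COMMUTE WITH FIELD ISOMORPHISMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, K. Mahler asked for a transcendental entire function with rational coefficients under which all images and preimages of algebraic numbers are algebraic. Marques and Moreira found such functions. In this paper, we show that a transcendental entire function can also have the symmetry which explains this property for polynomials. We construct $f\in\Q[[z]]$ such that the automorphisms of $\C$ commuting with $f$ and its derivatives induce all of $\mathrm{Gal}(\QQ/\Q)$ and act transitively on the transcendental numbers. Every isolated solution of every finite system of equations built from $f$, its derivatives and algebraic numbers is algebraic. Moreover, $f$ is entire over each $\C_p$ and commutes with a field isomorphism $\C\to\C_p$. We prove sharp forms of these results in any number of variables.
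\end{abstract}

\maketitle

\section{Introduction}

An entire function, of one or several variables, is called \textit{transcendental} when its graph lies in no algebraic hypersurface. This happens exactly when it is not a polynomial.

One expects such a function to produce transcendental numbers, as $e^z$ does by the Hermite--Lindemann theorem. Weierstrass realized that this can fail for the values of the function. In 1895, St\"ackel \cite{St1} constructed transcendental entire functions which map $\QQ$ into itself, and van der Poorten \cite{vdP} later gave examples which preserve every number field. However, a function also produces numbers as roots of equations. St\"ackel \cite{St2} treated the equations $f(z)=\beta$ locally in 1902, and in 1976 Mahler \cite[p.~53]{Mah} posed the global problem.

\begin{question}\label{q1}
Is there a transcendental entire function $f\in\Q[[z]]$ for which $f(\QQ)\subseteq\QQ$ and $f^{-1}(\QQ)\subseteq\QQ$?
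\end{question}

Marques and Moreira showed that there is \cite{MM1}, and then replaced $\QQ$ by more general countable dense sets \cite{MM2}. Alves \cite{Al} included the derivatives of $f$. Krumm, Marques, Moreira and Trojovsk\'y \cite{KMMT} prescribed the number of algebraic cycles of each period. Buff, Gorbovickis and Huguin \cite{BGH} constructed transcendental entire maps whose preperiodic points and multipliers all lie in a given nonreal number field. See \cite{Mah,Wal} for the earlier history.

Each of these constructions controls a particular list of equations in one unknown. They leave open the question which, in our view, is behind all of them: \textit{must a transcendental entire function produce a transcendental number by means of some system of equations?} A polynomial with rational coefficients never does so, because it commutes with the automorphisms of $\C$, and these send any transcendental number to any other. We prove that a transcendental function can be just as symmetric.

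By a \textit{place} $v$ we mean $\infty$ or a prime. We write $\C_\infty=\C$, and $\C_p$ for the completion of an algebraic closure of $\Q_p$. Partial derivatives are denoted by $\p^\nu$, where the multi-index $\nu$ may be zero.

\begin{theorem}\label{1}
Let $n\ge1$. There are uncountably many series $F\in\Q[[z_1,\ldots,z_n]]$ which define a transcendental entire function on $\C_v^n$ for every place $v$ and have the following property. Let $v,w$ be places, possibly equal, and let $K\subseteq\C_v$ be a field of transcendence degree at most $n$ over $\Q$. Then every embedding $K\to\C_w$ extends to a field isomorphism $\sigma:\C_v\to\C_w$ such that
\[
\sigma(\p^\nu F(x))=\p^\nu F(\sigma x)\qquad\text{for all $x\in\C_v^n$ and all $\nu$.}
\]
\end{theorem}

Thus no property expressed by means of $+$, $\times$, algebraic constants and the $\p^\nu F$, with any number of quantifiers, can distinguish one transcendental number from another. Nor can a statement about $+$, $\times$ and the $\p^\nu F$ distinguish $\C$ from $\C_p$. In other words, the Lefschetz principle holds for $F$.

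The next two theorems hold for the same functions $F$. We call a point of $\C_v^n$ \textit{free} if its coordinates are algebraically independent over $\Q$, and \textit{special} otherwise. Put $J_r=\binom{n+r}{n}$, the number of $\nu$ with $|\nu|\le r$.

\begin{theorem}\label{2}
If $x\in\C_v^n$ is special, then $\p^\nu F(x)\in\Q[x]$ for all $\nu$. If $m\ge1$ and $x_1,\ldots,x_m\in\C_v^n$ are distinct free points, then for every $r\ge0$
\[
\td\Q\big(x_i,\ \p^\nu F(x_i):1\le i\le m,\ |\nu|\le r\big)\ \ge\ mJ_r+n.
\]
\end{theorem}

For a field $K\subseteq\C$, a \textit{$K$-expression} is a function $\C^N\to\C$ obtained from the coordinates and from constants in $K$ by finitely many sums, products and substitutions into the functions $\p^\nu F$.

\begin{theorem}\label{3}
Let $K\subseteq\C$ be any algebraically closed field of transcendence degree $s<n$, and let $Z\subseteq\C^N$ be the set of common zeros of finitely many $K$-expressions. Then every irreducible component of $Z$ of dimension less than $n-s$ is an algebraic variety defined over $K$. In particular, the isolated points of $Z$ belong to $K^N$. Moreover, $Z\cap K^N$ is dense in $Z$.
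\end{theorem}

For $n=1$ and $K=\QQ$, this answers the question above in the negative, and the equations $F(z)=\beta$ give back the answer to Question \ref{q1}. By Theorem \ref{2}, the numbers $z,F(z),F'(z),\ldots$ are then algebraically independent for \textit{every} transcendental $z$. For $n=2$, every curve which can be cut out by $\QQ$-expressions is a union of algebraic curves, although $F$ is transcendental.

The closest results that we know come from model theory. Zilber \cite{Zil} introduced a theory of generic functions, based on Hrushovski's predimension method. Wilkie \cite{Wil} and Koiran \cite{Koi} realized its version without derivatives by entire functions of one variable, the Liouville functions. Dmitrieva \cite{Dmi} proved that the resulting structures on $\C$ are quasiminimal and isomorphic to one another. From these works we take the plan of combining an inequality of Schanuel type with an existence statement for systems of equations. Liouville functions, however, are transcendental at every nonzero algebraic point.

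We now explain where the difficulty lies. As in \cite{MM1,MM2}, $F$ is a limit of polynomials, and each correction is a multiple of a polynomial $P$ which vanishes where the function has already been fixed. For Theorem \ref{2}, we replace Rouch\'e's theorem by an estimate coming from the Nullstellensatz, as in finite determinacy arguments. Theorem \ref{1} is harder. If a system has a solution, then its conjugates must have solutions too. So we have to solve uncountably many systems, with transcendental coefficients, while the set on which $F$ cannot be changed becomes dense. The main new step is Lemma \ref{link}, in which a linking number argument shows that solutions are lost only in large codimension, whatever $P$ is. We then use derivations, in the manner of \cite{Ax,Kir1,CGMM}, to keep the solutions away from the special points. The final induction is modelled on the categoricity proof for Zilber's quasiminimal excellent classes \cite{Kir2}.

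\begin{remark}
The bounds are optimal. For any transcendental entire function $F$ on $\C^n$, Baire's theorem gives $x$ with $\td\Q(x,F(x))=n+1$. The embedding which fixes $x$ and sends $F(x)$ to $F(x)+1$ shows that $n$ cannot be replaced by $n+1$ in Theorem \ref{1}. In Theorem \ref{2} equality holds for $m=1$. For Theorem \ref{3} with $K=\QQ$, the graph of $F$ is a nonalgebraic set $Z$ of dimension $n$.
\end{remark}

\section{The proofs}

\subsection{Notation and the properties of $F$}

We fix $n$, write $z=(z_1,\ldots,z_n)$, and use the maximum norm on vectors. The symbol $[a,b]$ stands for the set of integers from $a$ to $b$. For $g=\sum c_\nu z^\nu\in\Q[[z]]$ and an integer $R\ge1$, put
\[
\|g\|_R=\max_v\sum_\nu|c_\nu|_vR^{|\nu|},
\]
where $v$ runs over $\infty$ and the primes up to $R$. These norms are submultiplicative and increase with $R$. For these $v$ and $|x|_v\le R-1$, we have $|\p^\nu g(x)|_v\le\nu!\,\|g\|_R$. Let $\cE$ be the ring of all $g\in\Q[[z]]$ for which all these norms are finite. A statement holds \textit{for small $h\in\cE$} if there are $R$ and $\e>0$ such that it holds whenever $\|h\|_R<\e$.

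Let $\cP_d$ be the space of polynomials in $\C[z]$ of degree at most $d$. A statement holds for \textit{general} $g\in\cP_d$ if it holds outside a proper Zariski closed subset. The empty set has dimension $-\infty$.

For a tuple $\bx=(x_1,\ldots,x_m)$ of points $x_i=(x_{i1},\ldots,x_{in})$, put
\[
j_rg(\bx)=\big(\bx,(\p^\nu g(x_i))_{i\in[1,m],\,|\nu|\le r}\big).
\]
This is a point of an affine space $\A_{m,r}$ of dimension $mn+mJ_r$, and we call $x_1,\ldots,x_m$ its \textit{base points}. Let $\cD_m$ be the variety of $m$-tuples of distinct points. Let $\cD_m(v,R)$ be the set of such tuples over $\C_v$ with $|x_i|\le R$ and $|x_i-x_{i'}|\ge1/R$ for $i\ne i'$.

We shall often use Hermite interpolation: if $d$ is large in terms of $m$ and $r$, the derivatives of order at most $r$ of an element of $\cP_d$ can be prescribed at any $m$ distinct points. The interpolating polynomial of least Hermitian norm depends continuously on the points and on the data.

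A \textit{system of type} $(m,r,e)$ is a tuple $t=(H;G)=(H_1,\ldots,H_{mn};G)$ of polynomials of degree at most $e$, where the $H_l$ are defined on $\A_{m,r}$ and $G$ is defined on $\A_{m,r+1}$. We also regard the $H_l$ as functions on $\A_{m,r+1}$. By the chain rule, the Jacobian matrix of $\bx\mapsto H(j_rg(\bx))$ is $M(j_{r+1}g(\bx))$, where $M$ is a polynomial matrix depending only on $H$. Put $\Delta=\det M$ and
\[
V_t=\{\xi\in\A_{m,r+1}:H(\xi)=0,\ G(\xi)\Delta(\xi)\ne0\}.
\]
A \textit{solution of $t$ for $g$} is a tuple $\bx\in\cD_m$ with $j_{r+1}g(\bx)\in V_t$. Two tuples are \textit{disjoint} if they have no point in common. The system is \textit{admissible} if, for every $N$ and every nonzero $P\in\Q[z]$, there are $N$ elements of $V_t$ whose $Nm$ base points are distinct and are not zeros of $P$.

\begin{proposition}\label{prop}
There are uncountably many $F\in\cE$ with the following properties at every place $v$.
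\begin{itemize}
\item[(i)] For every nonzero $q\in\Q[z]$, we have $F\in\Q[z]+q\cE$.
\item[(ii)] If $\bx$ is a tuple of $m\ge1$ distinct free points of $\C_v^n$, then for all $r$ we have $\td\Q(j_rF(\bx))\ge mJ_r+n$.
\item[(iii)] For every admissible system $(H;G)$ of type $(m,r,e)$ over $\C_v$, there is $\bx\in(\C_v^n)^m$ such that
\begin{equation}\label{solve}
H(j_rF(\bx))=0\quad\text{and}\quad G(j_{r+1}F(\bx))\ne0.
\end{equation}
\end{itemize}
\end{proposition}

We first prove this proposition. Then we show that the three theorems hold for every $F$ satisfying (i)--(iii).

\subsection{Avoiding varieties of small dimension}

\begin{lemma}\label{avoid}
Let $f,P\in\Q[z]$ with $P\ne0$. Let $V\subseteq\A_{m,r}$ be a closed subvariety defined over $\Q$ with $\dim V<mJ_r+n$, and let $d$ be large. For general $g\in\cP_d$ with rational coefficients, there is a nonzero $Q\in\Q[z]$ with the following property. Given $v$ and $R$, for small $h\in\cE$ no tuple $\bx\in\cD_m(v,R)$ of free points satisfies
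\[
j_r\big(f+P(g+Qh)\big)(\bx)\in V.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, there is a polynomial self-map $\Phi$ of $\A_{m,r}$, defined over $\Q$, with $j_r(f+Pg)=\Phi\circ j_rg$ for all $g$. It is an automorphism of the open set $U$ on which $\prod_iP(x_i)\ne0$. Let $W$ be the Zariski closure of $\Phi^{-1}(V\cap U)$, and let $E_1,\ldots,E_s$ be equations for $W$ over $\Q$. Then $\dim W<mJ_r+n$. By Hermite interpolation, the set of pairs $(\bx,g)\in\cD_m\times\cP_d$ with $j_rg(\bx)\in W$ has dimension at most
\[
\dim W+\dim\cP_d-mJ_r<\dim\cP_d+n.
\]
So, for general $g$, the set $\{\bx\in\cD_m:j_rg(\bx)\in W\}$ has dimension less than $n$. If $g$ has rational coefficients, there is therefore a nonzero $q\in\Q[z]$ such that $q(x_1),\ldots,q(x_m)$ all vanish on this set.

Consider the finitely many polynomials $\pi(\bx)$ obtained by choosing one coordinate of $x_i-x_{i'}$ for each pair $i<i'$ and taking the product. By the Nullstellensatz, there is $N\ge1$ such that every $(\pi(\bx)q(x_i))^N$ lies in the ideal of $\Q[\bx]$ generated by the $E_l(j_rg(\bx))$. At each point of $\cD_m(v,R)$, some $|\pi(\bx)|$ is at least $R^{-m^2}$. Hence, putting $\mu=\max_i|q(x_i)|$, we have on this set
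\[
\mu^N\ll\max_l|E_l(j_rg(\bx))|.
\]
Here and below the implied constants do not depend on $\bx$ or $h$.

Take $Q=q^{N+r}$. Fix $R'>R$, with $R'\ge v$ if $v$ is a prime, and let $\|h\|_{R'}\le1$. The derivatives of $Qh$ of order at most $r$ at the points $x_i$ are $\ll\mu^N\|h\|_{R'}$. Suppose that $\bx$ is a tuple of the kind to be excluded. Since its points are free, we have $\mu\ne0$ and $j_r(g+Qh)(\bx)\in W$. Thus
\[
\mu^N\ll\max_l\big|E_l(j_rg(\bx))-E_l(j_r(g+Qh)(\bx))\big|\ll\mu^N\|h\|_{R'},
\]
which is impossible for small $h$.
\end{proof}

\subsection{Keeping the systems solvable}

In the next lemma it is essential that $P$ is arbitrary. In particular, it may vanish at the given solutions.

\begin{lemma}\label{link}
Let $d$ be large in terms of $n,m,r,N$. Let $f,P\in\C[z]$, and let $t$ be a complex system of type $(m,r,e)$ which has $N$ pairwise disjoint solutions for $f$. For $k\in[1,N]$, the set of $g\in\cP_d$ such that $t$ does not have $k$ pairwise disjoint solutions for $f+Pg$ has codimension at least $N-k+1$.
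\end{lemma}

\begin{proof}
Call a polynomial \textit{flat} at a tuple if its derivatives of order at most $r+1$ vanish at all points of the tuple. A solution remains a solution when we add a polynomial which is flat at it.

Let $\ba_1,\ldots,\ba_N$ be the given solutions. For $I'\subseteq I\subseteq[1,N]$ and $k\ge0$, let $E(I')$ be the space of $g\in\cP_d$ which are flat at $\ba_l$ for all $l\in I'$. Let $\cB(I',I,k)$ be the set of $g\in E(I')$ such that $t$ does not have $k$ pairwise disjoint solutions for $f+Pg$ which are disjoint from all $\ba_l$, $l\in I$. This set is constructible. It is closed in the Euclidean topology by the implicit function theorem, so it is Zariski closed. We prove, by descending induction on $|I|$, that
\begin{equation}\label{codim}
\operatorname{codim}_{E(I')}\cB(I',I,k)\ge N-|I|-k+1.
\end{equation}
The lemma is the case $I=\emptyset$.

Put $\cB=\cB(I',I,k)$ and $c=N-|I|-k$. If $k=0$ or $c<0$, there is nothing to prove. If $c=0$, it suffices to note that $0\notin\cB$. So let $k,c\ge1$, choose $i\in[1,N]\setminus I$, and put
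\[
\cB_1=\cB(I',I\cup\{i\},k),\qquad \cB_2=\cB(I'\cup\{i\},I\cup\{i\},k-1).
\]
By induction, $\cB_1$ has codimension at least $c$ in $E_1=E(I')$, and $\cB_2$ has codimension at least $c+1$ in $E_2=E(I'\cup\{i\})$. Clearly $\cB\subseteq\cB_1$. Also $\cB\cap E_2\subseteq\cB_2$, because $\ba_i$ is a solution for $f+Pg$ whenever $g\in E_2$.

Suppose that \eqref{codim} fails. Then $\cB$ has a component $Z$ of codimension exactly $c$, which is also a component of $\cB_1$. At a smooth point of $Z$ lying on no other component of $\cB_1$, take a small transversal ball of complex dimension $c$ which meets $\cB_1$ only at its centre. Its boundary $\Sigma$ is a sphere of real dimension $2c-1$, and it has linking number $1$ with the closed complex variety $Z$. Hence $\Sigma$ is not null-homotopic in $E_1\setminus Z$. We shall nevertheless contract it in $E_1\setminus\cB$.

Since $\Sigma\cap\cB_1=\emptyset$, there is a finite open cover $(U_\alpha)$ of $\Sigma$ such that, for $g\in U_\alpha$, we can choose continuously $k$ pairwise disjoint solutions for $f+Pg$ which are disjoint from all $\ba_l$, $l\in I\cup\{i\}$. After refining the cover, we may assume that no point lies in more than $2c$ of its members. Take continuous functions $\chi_\alpha$ on $\Sigma$, supported in $U_\alpha$, such that at each point at least one of them equals $1$.

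By Hermite interpolation, we can find the following polynomials, continuous in $g$ and of degree at most some $d_1=d_1(n,m,r,N)$:
\begin{itemize}
\item for $g\in U_\alpha$, a polynomial $u_{\alpha,g}$ which is flat at $\ba_i$, with $1-u_{\alpha,g}$ flat at the $k$ solutions chosen on $U_\alpha$;
\item for $g\in\Sigma$, a polynomial $\rho_g$ which is flat at all $\ba_l$, $l\in I'$, with $g-\rho_g$ flat at $\ba_i$.
\end{itemize}
Put
\[
h_g=\rho_g\prod_\alpha\big(1-\chi_\alpha(g)u_{\alpha,g}\big),
\]
where a factor is $1$ if $g\notin U_\alpha$. This depends continuously on $g\in\Sigma$. Its degree is at most $(2N+1)d_1$, which we may assume to be at most $d$. Then $h_g\in E_1$ and $g-h_g\in E_2$. If $\chi_\alpha(g)=1$, then $h_g$ is flat at the $k$ solutions chosen on $U_\alpha$. So the homotopy $g\mapsto g-sh_g$, $0\le s\le1$, avoids $\cB$ and ends in $E_2\setminus\cB_2$.

Finally, $\cB_2$ has real codimension at least $2c+2$ in $E_2$. By general position, every map from a $(2c-1)$-sphere to $E_2\setminus\cB_2$ is null-homotopic there. Since $E_2\setminus\cB_2$ does not meet $\cB$, we have a contradiction.
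\end{proof}

The systems of a given type $\tau$ form an affine space $\A^L$. Let $\lambda(t,f)$ be the largest integer $N\le L+1$ such that $t$ has $N$ pairwise disjoint solutions for $f$. We say that a polynomial $f$ is \textit{good} for a constructible set $\cT\subseteq\A^L$ if
\[
\dim\{t\in\cT:\lambda(t,f)\le j\}<j\qquad\text{for all }j\in[0,L].
\]
For $j=0$, this says that every $t\in\cT$ has a solution for $f$. The other values of $j$ are what allows the property to pass from one step of the construction to the next.

For nonzero $P\in\Q[z]$, let $\cT(\tau,P)$ be the set of $t\in\A^L$ such that $V_t$ has $L+1$ elements whose base points are all distinct and are not zeros of $P$. By elimination of quantifiers, it is constructible over $\Q$, with the same description in all algebraically closed fields of characteristic zero. It contains all admissible systems of type $\tau$.

\begin{lemma}\label{good}
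Let $f,P\in\Q[z]$ with $P\ne0$. Suppose that $f$ is good for $\cT$, or that $\cT=\cT(\tau,P)$. If $d$ is large, then $f+Pg$ is good for $\cT$ for general $g\in\cP_d$.
\end{lemma}

\begin{proof}
For $N\in[0,L+1]$, let $\cT^{(N)}$ be the constructible set of $t\in\cT$ with $\max_{g\in\cP_d}\lambda(t,f+Pg)=N$. We have $\dim\cT^{(N)}<N$. This is trivial for $N=L+1$. For $N\le L$, it follows from the definition in the first case, and $\cT^{(N)}$ is empty in the second case by Hermite interpolation.

Fix $j\in[0,L]$. For $t\in\cT^{(N)}$, the set of $g$ with $\lambda(t,f+Pg)\le j$ has codimension at least $N-j$. This is trivial if $N\le j$. Otherwise it is Lemma \ref{link} with $k=j+1$, applied to a polynomial $f+Pg_0$ at which the maximum is attained. So the set of all $(t,g)\in\cT\times\cP_d$ with $\lambda(t,f+Pg)\le j$ has dimension less than $\dim\cP_d+j$. Its fibre over a general $g$ thus has dimension less than $j$.
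\end{proof}

Let $\cT\subseteq\A^L$ be constructible over $\Q$. Fix a description of $\cT$ as a finite union of sets $\{E_1=\cdots=E_s=0,\ E_0\ne0\}$, where the $E_i$ are polynomials over $\Q$. Let $\cT[v,R]$ be the set of $t\in\C_v^L$ with $|t|\le R$ which lie in one of these sets and satisfy $|E_0(t)|\ge1/R$ for the corresponding $E_0$. As $R$ grows, these sets exhaust $\cT(\C_v)$.

\begin{lemma}\label{stable}
Let $f\in\Q[z]$ be good for $\cT$, and let $v,R$ be given. For small $h\in\cE$, the conditions \eqref{solve} with $F=f+h$ can be satisfied for every $(H;G)\in\cT[v,R]$.
\end{lemma}

\begin{proof}
We claim that there is $C$ such that, for each $t=(H;G)\in\cT[v,R]$, some $\bx$ satisfies
\begin{equation}\label{bounds}
H(j_rf(\bx))=0,\qquad|\bx|\le C,\qquad|(G\Delta)(j_{r+1}f(\bx))|\ge1/C.
\end{equation}
For $v=\infty$ this follows from compactness. The following argument works for all $v$.

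Suppose that $t_C$ is a counterexample for $C=1,2,\ldots$. In a nonprincipal ultrapower of $\C_v$, the classes of bounded sequences form a valuation ring $\cO$ containing $\Q$. The ultrapower is algebraically closed, so $\cO$ is henselian and its residue field $\kappa$ is algebraically closed. The sequence $(t_C)$ defines a system over $\cO$ whose reduction lies in $\cT(\kappa)$. The statement that every member of $\cT$ has a solution for $f$ is first order over $\Q$, so it holds in $\kappa$. By Hensel's lemma in several variables, a solution of the reduced system lifts to a zero of $H\circ j_rf$ over $\cO$ at which $G\Delta$ is a unit. This gives \eqref{bounds}, with one fixed constant, for infinitely many of the $t_C$. This contradiction proves the claim.

Now take $t$ and $\bx$ as in \eqref{bounds}, and put $M_0=M(j_{r+1}f(\bx))$. The quantities $t$, $\bx$, $M_0^{-1}$ and $1/G(j_{r+1}f(\bx))$ are bounded independently of $t$. Hence there is $\eta>0$ such that, for small $h$ and all these $t$, the map
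\[
\by\mapsto\by-M_0^{-1}H(j_r(f+h)(\by))
\]
is a contraction of the closed ball of radius $\eta$ about $\bx$ into itself, and $G(j_{r+1}(f+h)(\by))\ne0$ on this ball. Its fixed point is the required tuple.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Enumerate the nonzero elements $q_1,q_2,\ldots$ of $\Q[z]$ and the types $\tau_1,\tau_2,\ldots$. Let $V_1,V_2,\ldots$ be a list in which every variety allowed in Lemma \ref{avoid}, for every $m$ and $r$, occurs infinitely often. Start with $f_1=0$, $P_1=1$ and $R_0=\e_0=1$.

At step $k\ge1$ we have $f_k,P_k\in\Q[z]$, where $P_k\neq0$ and $f_k$ is good for certain sets $\cT_1,\ldots,\cT_{k-1}$. Put $\cT_k=\cT(\tau_k,P_k)$ and take $d$ large. Choose $g_k\in\cP_d\cap\Q[z]$ which is general in the sense of Lemma \ref{avoid} for $(f_k,P_k,V_k)$ and of Lemma \ref{good} for each $(f_k,P_k,\cT_l)$, $l\in[1,k]$, and which satisfies
\begin{equation}\label{small}
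\|(P_k/P_{l+1})g_k\|_{R_{k-1}}<2^{-k}\e_l\qquad\text{for all }l\in[0,k-1].
\end{equation}
This is possible because infinitely many rationals are as small as we wish at finitely many given places, so that the rational polynomials satisfying \eqref{small} are Zariski dense in $\cP_d$. With $Q$ given by Lemma \ref{avoid}, put
\[
f_{k+1}=f_k+P_kg_k,\qquad P_{k+1}=z_1q_kQP_k.
\]
Then $f_{k+1}$ is good for $\cT_1,\ldots,\cT_k$. By Lemmas \ref{avoid} and \ref{stable} and submultiplicativity, we can choose $R_k>R_{k-1}$ and $\e_k>0$ with the following property. If $F=f_{k+1}+P_{k+1}h$, where $h\in\cE$ and $\|h\|_{R_k}<\e_k$, then for $v=\infty$ and for all primes $v\le k$:
\begin{itemize}
\item[(a)] no tuple $\bx\in\cD_m(v,k)$ of free points satisfies $j_rF(\bx)\in V_k$, where $V_k\subseteq\A_{m,r}$;
\item[(b)] the conditions \eqref{solve} can be satisfied for all systems in $\cT_l[v,k]$, $l\in[1,k]$.
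\end{itemize}
This completes step $k$.

Define $F=\sum_{k\ge1}P_kg_k$. For each $l\ge0$ we have
\[
F=f_{l+1}+P_{l+1}h_l,\qquad h_l=\sum_{k>l}(P_k/P_{l+1})g_k.
\]
The $k$-th term is divisible by $z_1^{k-l-1}$, so $h_l$ has rational coefficients. By \eqref{small}, we have $h_l\in\cE$ and $\|h_l\|_{R_l}<\e_l$. Thus $F\in\cE$, and (a) and (b) hold for every $k$.

Property (i) holds since $q_l$ divides $P_{l+1}$. If (ii) failed, the Zariski closure of $j_rF(\bx)$ over $\Q$ would be $V_k$ for arbitrarily large $k$, contrary to (a). An admissible system of type $\tau_l$ over $\C_v$ lies in $\cT_l[v,k]$ for large $k$, so (b) gives (iii).

Finally, at each step there are infinitely many choices for $g_k(0)$, which is the constant term of $(F-f_k)/P_k$. So we obtain uncountably many functions. \qed

\subsection{Proofs of Theorems \ref{2} and \ref{3}}

From now on, $F$ is any element of $\cE$ satisfying (i)--(iii). Given a nonzero $q\in\Q[z]$ and $r\ge0$, property (i) for $q^{r+1}$ provides $f\in\Q[z]$ such that, at every place,
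\begin{equation}\label{special}
\p^\nu F(x)=\p^\nu f(x)\qquad\text{whenever $q(x)=0$ and $|\nu|\le r$.}
\end{equation}
Together with (ii), this proves Theorem \ref{2}. By (ii) with $m=1$ and $r=0$, the series $F$ is not in $\Q[z]$, so it is transcendental.

Fix a place $v$. For a subfield $A\subseteq\C_v$, let $\Omega_A$ be the $\C_v$-vector space of K\"ahler differentials of $\C_v$ over $A$. Angle brackets denote linear spans, so that $\Omega_A=\Omega_\Q/\langle dA\rangle$. We recall three standard facts. The dual of $\Omega_A$ is the space of $A$-derivations of $\C_v$. Elements of $\C_v$ are algebraically independent over $A$ if and only if their differentials are linearly independent in $\Omega_A$. The linear relations in $\Omega_A$ among the differentials of the coordinates of a point $\xi$ are spanned by the gradients at $\xi$ of the polynomials over $A$ which vanish at $\xi$.

For a free point $x=(x^1,\ldots,x^n)$, put
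\[
\omega_{x,\nu}=d(\p^\nu F(x))-\sum_{j=1}^n\p^{\nu+e_j}F(x)\,dx^j,
\]
where $e_1,\ldots,e_n$ are the unit multi-indices. For a set $S$ of free points, let $\omega_S$ be the family of all $\omega_{x,\nu}$ with $x\in S$. We write $\omega$ when $S$ is the set of all free points, and $dx$ for the family $dx^1,\ldots,dx^n$. Note that the forms $dx_i$ and $\omega_{x_i,\nu}$, $|\nu|\le r$, span the same space as the differentials of the coordinates of $j_rF(\bx)$.

The next lemma uses the Lie derivative as in Ax \cite{Ax}.

\begin{lemma}\label{lie}
Suppose that the space of linear relations among $\omega_S$ in $\Omega_A$ has finite dimension. Let $T\subseteq S$ be the finite set of points which occur in these relations. Then $dx\subseteq\langle\omega_T\rangle$ in $\Omega_A$ for every $x\in T$.
\end{lemma}

\begin{proof}
Let $D$ be an $A$-derivation which annihilates $\omega_T$. By duality, it suffices to show that $Dx=0$ for $x\in T$. Consider the additive operator $L_D$ on $\Omega_A$ given by $L_D(a\,db)=(Da)\,db+a\,d(Db)$. For $x\in T$ and $y_\nu=\p^\nu F(x)$, we have $Dy_\nu=\sum_jy_{\nu+e_j}Dx^j$. Therefore
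\[
L_D\omega_{x,\nu}=\sum_j(Dx^j)\,dy_{\nu+e_j}-\sum_{j,l}y_{\nu+e_j+e_l}(Dx^j)\,dx^l=\sum_j(Dx^j)\,\omega_{x,\nu+e_j}.
\]
Encode a relation $\sum c_{x,\nu}\omega_{x,\nu}=0$ by the polynomials $c_x=\sum_\nu c_{x,\nu}z^\nu$. Applying $L_D$, we get a relation encoded by the polynomials
\[
c_x^D+\Big(\sum_j(Dx^j)z_j\Big)c_x,
\]
where the superscript means that $D$ is applied to the coefficients. Given $x\in T$, choose a relation with $c_x\ne0$ of largest possible degree. If $Dx\ne0$, the new relation has a larger degree at $x$, which is absurd.
\end{proof}

\begin{lemma}\label{indep}
If $\td A\le n$, then the family $\omega$ is linearly independent in $\Omega_A$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $m\ge1$ free points. By (ii), the $mn+mJ_r$ forms $dx^j$ and $\omega_{x,\nu}$, with $x\in S$ and $|\nu|\le r$, span a subspace of $\Omega_A$ of dimension at least $mJ_r$. As $r$ is arbitrary, the space of relations among $\omega_S$ has dimension at most $mn$. Suppose that it is nonzero, and let $\bx$ enumerate the set $T$ of Lemma \ref{lie}. For large $r$, the differentials of the coordinates of $j_rF(\bx)$ then lie in the span of $|T|J_r$ linearly dependent forms. So $\td_AA(j_rF(\bx))<|T|J_r$, which contradicts (ii).
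\end{proof}

\begin{proof}[Proof of Theorem \ref{3}]
Introduce a new unknown for each subexpression in the equations of $Z$. Then $Z$ is the biholomorphic image, under a coordinate projection, of a set $\tilde Z$ defined by polynomial equations over $K$ and by equations $u_0=\p^\nu F(u_1,\ldots,u_n)$, where the $u_i$ are among the coordinates.

Let $a\in Z$, let $\tilde a\in\tilde Z$ be the point above it, and let $W$ be the Zariski closure of $\tilde a$ over $K$. Then $W$ is smooth at $\tilde a$, and its cotangent space there is the span of the differentials of the coordinates of $\tilde a$ in $\Omega_K$. The polynomial equations of $\tilde Z$ hold on $W$. By \eqref{special}, so does each equation $u_0=\p^\nu F(u_1,\ldots,u_n)$ whose argument $x$ at $\tilde a$ is special. If $x$ is free, the differential of this equation at $\tilde a$ is $\omega_{x,\nu}$. Two equations with the same pair $(x,\nu)$ coincide on $W$, since coordinates which agree at $\tilde a$ agree on $W$.

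By Lemma \ref{indep}, the set $Y=\tilde Z\cap W$ is therefore a manifold near $\tilde a$. Suppose that $k\le n-s$ coordinates of $a$ are algebraically independent over $K$. Applying Lemma \ref{indep} to the field which they generate over $K$, we see that their differentials remain independent on $Y$. Hence
\[
\dim_aZ\ge\min\{n-s,\ \td_KK(a)\}.
\]

Let $Z_0$ be a component of $Z$ of dimension $k<n-s$. By this inequality, each point of $Z_0$ which is on no other component lies in an irreducible $K$-variety of dimension at most $k$. There are countably many such varieties. By Baire's theorem, one of them contains a nonempty open subset of $Z_0$, and so it contains $Z_0$. Since it is also irreducible as an analytic set, it equals $Z_0$.

For the last assertion, choose coordinate functions which form a chart of $Y$ at $\tilde a$. Arbitrarily near $\tilde a$ there is a point of $Y$ at which they take values in $K$. This point is an isolated solution of the equations of $\tilde Z$ and $W$ together with the equations fixing these values. By what we have just proved, all its coordinates are in $K$.
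\end{proof}

\subsection{Proof of Theorem \ref{1}}

Let $\iota:K\to\C_w$ be the given embedding, and let $B_0$ be a transcendence basis of $K$. By Lemma \ref{indep}, we can extend $B_0$ to a set $B\subseteq\C_v$ such that the $db$, $b\in B$, together with $\omega$, form a basis of $\Omega_\Q$. Let $D_ba$ be the coefficient of $db$ in $da$. Each $D_b$ is a derivation, and
\begin{equation}\label{chain}
D_b(\p^\nu F(x))=\sum_j\p^{\nu+e_j}F(x)\,D_bx^j\qquad\text{for all }x\in\C_v^n.
\end{equation}
This holds by definition at free points, and by \eqref{special} at special points. The \textit{support} of a free point $x$ is the finite set $\{b\in B:D_bx\ne0\}$.

For a set $S$ of free points, let $A_S$ be the algebraic closure in $\C_v$ of the field generated by $B$, the coordinates of the points $x\in S$, and the numbers $\p^\nu F(x)$, $x\in S$. Call $S$ \textit{closed} if $dx\subseteq\langle dB,\omega_S\rangle$ in $\Omega_\Q$ for all $x\in S$. Unions of closed sets are closed. If $S$ is closed, then $\langle dA_S\rangle=\langle dB,\omega_S\rangle$, and so
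\begin{equation}\label{basis}
\text{the $\omega_{x,\nu}$, with $x$ free and $x\notin S$, form a basis of $\Omega_{A_S}$.}
\end{equation}

\begin{lemma}\label{hull}
\textup{(a)} Let $\bx$ enumerate a set $T$ of $m$ free points, and let $A\subseteq\C_v$ be a field. Suppose that in $\Omega_A$ all $dx_{ij}$ lie in the span of the $\omega_{x,\nu}$ with $x\in T$ and $|\nu|\le r$. Then there are polynomials $H=(H_1,\ldots,H_{mn})$ over $A$ with $H(j_rF(\bx))=0$ and $\Delta(j_{r+1}F(\bx))\ne0$.

\textup{(b)} A free point with support $X$ belongs to a finite closed set all of whose members have support contained in $X$.

\textup{(c)} At most countably many free points have a given support, and $|B|=2^{\aleph_0}$.
\end{lemma}

\begin{proof}
(a) A relation $dx_{ij}-\sum c_{x,\nu}\omega_{x,\nu}=0$ is a relation among the differentials of the coordinates of $\xi=j_rF(\bx)$. Regarded as a covector at $\xi$, it is thus a linear combination of gradients of polynomials over $A$ vanishing at $\xi$. Its pullback under $\by\mapsto j_rF(\by)$, at $\by=\bx$, is the coordinate covector $dy_{ij}$. So the pullbacks of these gradients span the whole cotangent space, and we choose $mn$ of them which form a basis.

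(b) Let $x$ be the point and put $A=\Q(X,x)$. The relations among $\omega$ in $\Omega_A$ correspond to the elements of $\langle\omega\rangle\cap\langle dX,dx\rangle\subseteq\Omega_\Q$, which has finite dimension. Let $T_0$ be the set of points occurring in them. The forms $dx^j-\sum_{b\in X}(D_bx^j)\,db$ belong to this intersection, so $dx\subseteq\langle dX,\omega_{T_0}\rangle$. By Lemma \ref{lie}, we then have $dy\subseteq\langle dX,\omega_{T_0}\rangle$ for all $y\in T_0$ as well. Take $T=T_0\cup\{x\}$.

(c) Part (a) applies to this set $T$ and the countable field $\Q(X)$. So $T$, ordered as a tuple, is a nonsingular zero of one of countably many analytic maps. The nonsingular zeros of each map form a discrete subset of a separable metric space, hence a countable set. This proves the first assertion. The second follows, since there are $2^{\aleph_0}$ free points.
\end{proof}

Make the same constructions in $\C_w$, starting from $\iota(B_0)$, and mark the resulting objects with primes. The sets $B$ and $B'$ are algebraically independent and have cardinality $2^{\aleph_0}$. So $\iota$ extends to an isomorphism $\sigma_0:A_\emptyset\to A'_\emptyset$ which induces a bijection $b\mapsto b'$ from $B$ onto $B'$.

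A \textit{partial isomorphism} is a field isomorphism $\sigma:A_S\to A'_{S'}$ extending $\sigma_0$, where $S$ and $S'$ are closed, $\sigma(S)=S'$, and $\sigma(\p^\nu F(x))=\p^\nu F(\sigma x)$ for all $x\in S$ and all $\nu$. The forms $dB$ and $\omega_S$ are defined over $A_S$, so they form a basis of the differentials of $A_S$ over $\Q$. The map $\sigma$ carries this basis to the corresponding basis for $A'_{S'}$. Consequently
\begin{equation}\label{commute}
D_b(A_S)\subseteq A_S\qquad\text{and}\qquad\sigma D_b=D_{b'}\sigma\ \text{ on }A_S.
\end{equation}
In particular, $\sigma$ respects supports.

\begin{lemma}\label{extend}
Let $\sigma:A_S\to A'_{S'}$ be a partial isomorphism, and let $X\subseteq B$ be a finite set which is the support of only finitely many points of $S$. Let $T$ be a finite set of free points with support $X$, such that $T\cap S=\emptyset$ and $S\cup T$ is closed. Then $\sigma$ extends to a partial isomorphism on $A_{S\cup T}$.
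\end{lemma}

\begin{proof}
Write $A=A_S$ and $A'=A'_{S'}$. We use induction on $m=|T|$, the case $m=0$ being trivial. Suppose first that some $x\in T$ lies in $A^n$. Then $\sigma x$ is free and is not in $S'$, and the sets $S\cup\{x\}$ and $S'\cup\{\sigma x\}$ are closed. By \eqref{basis}, the numbers $\p^\nu F(x)$ are algebraically independent over $A$, and the numbers $\p^\nu F(\sigma x)$ are algebraically independent over $A'$. So $\sigma$ extends to $A_{S\cup\{x\}}$, and the induction hypothesis applies.

We may now assume that no point of $T$ lies in $A^n$. Let $\bx$ enumerate $T$. Since $S\cup T$ is closed, Lemma \ref{hull}(a) applies for some $r$ and gives polynomials $H$ over $A$. Put $\xi=j_{r+1}F(\bx)$, and let $W$ be its Zariski closure over $A$. By \eqref{basis},
\begin{equation}\label{degree}
\td_AA(j_sF(\bx))=mJ_s\qquad\text{for all }s\ge r.
\end{equation}
So $W$ is irreducible of dimension $mJ_{r+1}$. The zero set of $H$ in $\A_{m,r+1}$ is smooth of this dimension at $\xi$, and therefore $W$ is its only component through $\xi$.

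Apply $D_b$ to the equations $H(j_rF(\bx))=0$. By \eqref{chain}, we obtain $M(\xi)D_b\bx=-H^{D_b}(\xi)$. Cramer's rule gives
\begin{equation}\label{cramer}
D_bx_{ij}=\phi_{b,i,j}(\xi)/\Delta(\xi),
\end{equation}
where the $\phi_{b,i,j}$ are the entries of $-\operatorname{adj}(M)H^{D_b}$. They are polynomials over $A$ by \eqref{commute}. Lemma \ref{indep}, for the field $\Q(x_i)$, shows that $dx_{i1},\ldots,dx_{in}$ are linearly independent modulo $\langle\omega\rangle$. So, for each $i$, the matrix $\Phi_i=(\phi_{b,i,j})_{b\in B,\,j\in[1,n]}$ has rank $n$ at $\xi$. Its rows with $b\in X$ are nonzero at $\xi$. Its other rows vanish at $\xi$, and hence on $W$.

Let $G$ be the product of $\Delta$ and of the following finitely many polynomials over $A$, each chosen to be nonzero at $\xi$:
\begin{itemize}
\item a polynomial vanishing on all components of $\{H=0\}$ other than $W$;
\item for each $i$, an $n\times n$ minor of $\Phi_i$ and an entry from each row $b\in X$ of $\Phi_i$;
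\item for each $i\neq i'$, a coordinate of the difference of the $i$-th and $i'$-th base points;
\item for each $i$ and each $y\in S$ with support $X$, a coordinate of the difference of the $i$-th base point and $y$.
\end{itemize}
Apply $\sigma$ to the coefficients, and consider the system $t=(H^\sigma;G^\sigma)$ over $\C_w$. The set $V_t$ is a nonempty Zariski open subset of the irreducible variety $W^\sigma$, and each of its elements has distinct base points. No base point is constant on $W^\sigma$, since $x_i\notin A^n$. No base point is confined to a hypersurface defined over $\Q$, since $x_i$ is free. Choosing elements of $V_t$ one after another, we see that $t$ is admissible.

By (iii), there is a tuple $\bx'$ such that $\xi'=j_{r+1}F(\bx')$ satisfies $H^\sigma(\xi')=0$ and $G^\sigma(\xi')\ne0$. Then $\xi'\in W^\sigma$, and the points $x'_i$ are distinct. Since \eqref{chain} holds at all points, whether free or not, the computation leading to \eqref{cramer} can be repeated in $\C_w$. In view of \eqref{commute}, it gives
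\[
D_{b'}x'_{ij}=\phi^\sigma_{b,i,j}(\xi')/\Delta^\sigma(\xi').
\]
For each $i$, this matrix has rank $n$, so $x'_i$ is free. Its nonzero rows are exactly those with $b\in X$, so $x'_i$ has support $\sigma_0(X)$. The last group of factors of $G$ now shows that $x'_i\notin S'$.

Differentiating $H^\sigma(j_rF(\bx'))=0$ in $\Omega_{A'}$, and using $\Delta^\sigma(\xi')\ne0$, we find that all $dx'_{ij}$ lie in the span of the $\omega_{x'_l,\nu}$ with $l\in[1,m]$ and $|\nu|\le r$. So $S'\cup\{x'_1,\ldots,x'_m\}$ is closed. By \eqref{basis}, the equality \eqref{degree} also holds for $\bx'$ over $A'$. Hence $\xi'$ is a generic point of $W^\sigma$ over $A'$, and $\sigma$ extends to an isomorphism $A(\xi)\to A'(\xi')$ sending $\xi$ to $\xi'$. By \eqref{degree} again, on each side the derivatives of order greater than $r+1$ are algebraically independent over this field. We match these derivatives and then extend to the algebraic closures.
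\end{proof}

We can now finish the proof. Well-order the finite subsets of $B$ so that sets with fewer elements come first. We build an increasing chain of partial isomorphisms, starting from $\sigma_0$ and taking unions at limit stages. We arrange that, when a set $X$ is reached, $S$ consists exactly of the free points whose support precedes $X$, and that the corresponding statement holds for $S'$.

By Lemma \ref{hull}(c), we can list the free points of $\C_v^n$ with support $X$ in a finite or infinite sequence, and likewise the free points of $\C_w^n$ with support $\sigma_0(X)$. Take the first point of the first list which is not yet in $S$, and take a finite closed set containing it as in Lemma \ref{hull}(b). The members of this set outside $S$ have support exactly $X$, because the proper subsets of $X$ have already been treated. We add them by Lemma \ref{extend}. Then we do the same with the second list and $\sigma^{-1}$, and continue alternately. After finitely many steps only finitely many points with support $X$ have been added, so Lemma \ref{extend} always applies. The union of these extensions covers both lists, and we pass to the next $X$.

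At the end, $S$ and $S'$ are the sets of all free points. Every transcendental number is a coordinate of a free point, so $A_S=\C_v$ and $A'_{S'}=\C_w$. We have thus obtained an isomorphism $\sigma:\C_v\to\C_w$ which extends $\iota$ and commutes with every $\p^\nu F$ at free points. If $x$ is special, choose a nonzero $q\in\Q[z]$ with $q(x)=0$. Then $q(\sigma x)=0$, and \eqref{special} with $r=|\nu|$ gives
\[
\sigma(\p^\nu F(x))=\sigma(\p^\nu f(x))=\p^\nu f(\sigma x)=\p^\nu F(\sigma x).
\]
This proves Theorem \ref{1}. \qed

\end{document}
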